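\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{nothing}[subsection]{}
\newtheorem{example}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
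\newcommand{\OO}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}

\title{Rationality of weighted hypersurfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\PP(w_0,w_1,w_2,w_3)$ be a hypersurface with rational singularities, for instance a quasismooth one. We prove that $X$ is rational if and only if $h^2(X,\OO_X)=0$, with no condition on the degree, the weights or the characteristic. This answers a question of Chitayat, who treated degrees divisible by all the weights. For arbitrary singularities, the vanishing of $h^2(X,\OO_X)$ still implies that $X$ is ruled. We also extend Chitayat's classification to complete intersection surfaces of every codimension. As applications, we decide the rationality of weighted homogeneous hypersurfaces in $\CC^4$ with an isolated singularity, and of Brieskorn-Hamm threefolds.
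\end{abstract}

\section{Introduction}

For a smooth complex surface $X\subset\PP^3$, one cohomology group detects rationality:
\begin{equation}\label{equiv}
X\text{ is rational}\iff h^2(X,\OO_X)=0.
\end{equation}
The surfaces of Enriques, Dolgachev and Godeaux show that \eqref{equiv} fails for regular surfaces in general. Its validity for surfaces in $\PP(w_0,w_1,w_2,w_3)$ is a delicate matter, since such a surface can have $h^2(X,\OO_X)=0$ and an ample canonical divisor.

Chitayat \cite{Ch} proved \eqref{equiv} for well-formed quasismooth hypersurfaces whose degree is a multiple of $L=\lcm(w_0,w_1,w_2,w_3)$, and listed the rational ones. He then asked about the remaining degrees.

\begin{question}[\cite{Ch}]\label{Q}
Is there a well-formed quasismooth hypersurface $X\subset\PP(w_0,w_1,w_2,w_3)$ with $h^2(X,\OO_X)=0$ that is not rational?
\end{question}

Some other families were already understood. Koll\'ar \cite{Ko2} found rational hypersurfaces with ample canonical divisor among those defined by $\sum X_i^{a_i}X_{i+1}$, and Urz\'ua and Y\'a\~nez \cite{UY} proved \eqref{equiv} for the surfaces of that form. Esser \cite{Es} gave sufficient conditions for rationality in every dimension.

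We show that the answer to Question \ref{Q} is no. In fact the hypotheses on the degree, on well-formedness and on the characteristic can all be removed, and quasismoothness can be weakened. The following is Theorem \ref{main}.

\begin{thmnonumber}
Let $X\subset\PP(w_0,w_1,w_2,w_3)$ be a hypersurface defined by an irreducible polynomial of degree $d$ over an algebraically closed field. If $h^2(X,\OO_X)=0$, then $X$ is ruled. If $X$ has rational singularities, for instance if it is quasismooth, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is rational;
\item $h^2(X,\OO_X)=0$;
\item $d-\sum_{i=0}^3w_i\notin\langle w_0,w_1,w_2,w_3\rangle$.
\end{enumerate}
\end{thmnonumber}

The proof goes through lattice polytopes. Surfaces of geometric genus zero in a three-dimensional torus have been studied by means of polytopes without interior lattice points; see Treutlein \cite{Tr}. We rely on the classification of the maximal such polytopes by Averkov, Kr\"umpelmann, Wagner, Weismantel and Weltge \cite{AWW,AKW}. We also rely on Batyrev's computation of the Kodaira dimension \cite{Ba1,Ba2}, and on the theorem of Batyrev, Kasprzyk and Schaller \cite{BKS} that exactly nine of these polytopes give non-ruled surfaces. The results of \cite{AKW} and \cite{BKS} are computer-assisted.

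The step we add is to compare the Newton polytope with the simplex of all \emph{real} exponent vectors of degree $d$. For a counterexample the two would coincide. This forces $L\mid d$, which is the case settled in \cite{Ch}. A specialization theorem of Matsusaka then takes us from general complex hypersurfaces to all hypersurfaces.

Our second result, Theorem \ref{ci}, carries Chitayat's classification to higher codimension.

\begin{thmnonumber}
Let $\PP(w_0,\dots,w_{c+2})$ be well-formed, where $c\ge2$. Let $X$ be a complex quasismooth complete intersection surface in it, whose degrees are divisible by all the weights and equal to none of them. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is rational;
\item $h^2(X,\OO_X)=0$;
\item $X$ has multidegree $(2,2)$ in $\PP^4$, or multidegree $(2r,2r)$ in $\PP(2,2,r,r,r)$ for an odd $r\ge3$.
\end{enumerate}
\end{thmnonumber}

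In codimension at least two we have not been able to remove the divisibility hypothesis; see Question \ref{open}.

The work \cite{Ch} was prompted by Gurjar's question on the rationality of Pham-Brieskorn threefolds. Section \ref{affine} answers that question for all weighted homogeneous polynomials in four variables with an isolated singularity, and for Brieskorn-Hamm complete intersections. Example \ref{example} gives a family of rational surfaces with ample canonical divisor whose degree is not divisible by $L$.

\section*{Notation}

\begin{itemize}
\item $\bk$ is an algebraically closed field. We write $\NN=\{0,1,2,\dots\}$ and $\NN^+=\NN\setminus\{0\}$.
\item For weights $w=(w_0,\dots,w_n)\in(\NN^+)^{n+1}$, let $\Gamma=\langle w_0,\dots,w_n\rangle$ be the submonoid of $\NN$ that they generate, and let $L$ be their least common multiple. The weights, and the space $\PP(w)$, are \emph{well-formed} if any $n$ of the weights have greatest common divisor $1$.
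\item $S=\bk[X_0,\dots,X_n]$ is graded by $\deg X_i=w_i$. A \emph{complete intersection} of multidegree $(d_1,\dots,d_c)$ is $X=\Proj B$, where $B=S/\langle f_1,\dots,f_c\rangle$ is a domain and the $f_j$ form a homogeneous regular sequence with $\deg f_j=d_j$. Its \emph{amplitude} is $\alpha=\sum d_j-\sum w_i$.
\item $X$ is \emph{quasismooth} if $\Spec B$ is smooth away from the origin. It is \emph{well-formed} if $\PP(w)$ is well-formed and the singular locus of $\PP(w)$ meets $X$ in codimension at least $2$.
\item A surface is \emph{ruled} if it is birational to $C\times\PP^1$ for some curve $C$. Rational singularities are understood to be normal.
\end{itemize}

\section{Two Combinatorial Theorems}

Theorems A and B below are used in Sections \ref{hyp} and \ref{cisec}, and are proved in Section \ref{proofs}.

\begin{definition}
Let $\Lambda$ be an affine lattice of rank $3$ and let $\Lambda_\RR$ be the real affine space that it spans. A three-dimensional convex subset of $\Lambda_\RR$ is \emph{hollow} if its interior contains no point of $\Lambda$. The \emph{Fine interior} of a three-dimensional lattice polytope $\Delta$ is
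\[
F(\Delta)=\{x\in\Lambda_\RR \mid \nu(x)\ge 1+\min\nolimits_\Delta\nu\ \text{ for all }\nu\},
\]
where $\nu$ runs over the non-constant affine functions that take integer values on $\Lambda$.
\end{definition}

\begin{nothing}\label{polytopes}
Given $w\in(\NN^+)^4$ and $d\in\langle w_0,w_1,w_2,w_3\rangle$ with $d>0$, put
\[
\Lambda=\{m\in\ZZ^4\mid w\cdot m=d\},\qquad
\Sigma=\{m\in\RR_{\ge0}^4\mid w\cdot m=d\},\qquad
\Delta=\operatorname{conv}(\Sigma\cap\Lambda).
\]
Thus $\Delta$ is the convex hull of the exponents of the monomials of degree $d$. The interior lattice points of $\Sigma$ are those with all $m_i\ge1$. Hence $\Sigma$ is hollow if and only if $d-\sum w_i\notin\Gamma$.
\end{nothing}

\begin{theoremA}
In the notation of \ref{polytopes}, suppose that $d-\sum w_i\notin\Gamma$ and $\dim\Delta=3$. Then $F(\Delta)=\emptyset$.
\end{theoremA}

\begin{theoremB}
Let $c\ge2$ and let $w=(w_0,\dots,w_{c+2})$ be well-formed. Let $d_1,\dots,d_c$ be positive multiples of $L$, none equal to a weight. If $\sum d_j-\sum w_i\notin\Gamma$, then $c=2$ and, up to the order of the weights, one of the following holds:
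\begin{enumerate}[\rm(i)]
\item $w=(1,1,1,1,1)$ and $d_1=d_2=2$;
\item $w=(2,2,r,r,r)$ and $d_1=d_2=2r$ for an odd $r\ge3$.
\end{enumerate}
\end{theoremB}

\section{Rationality of Weighted Hypersurfaces}\label{hyp}

\begin{lemma}\label{cohom}
Let $X=\Proj B$ be a complete intersection surface. Then $H^1(X,\OO_X)=0$. If $c=1$, or if no $d_j$ equals a weight, then $h^2(X,\OO_X)=0$ if and only if $\alpha\notin\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the irrelevant ideal of $B$. Comparing \v{C}ech complexes gives $H^i(X,\OO_X)\cong H^{i+1}_{\mathfrak m}(B)_0$ for $i\ge1$, whatever the weights. The ring $B$ is Gorenstein of dimension $3$, with canonical module $B(\alpha)$. So $H^1(X,\OO_X)=0$, and $H^2(X,\OO_X)$ is dual to $B_\alpha$.

If $\alpha\notin\Gamma$, then $S_\alpha=0$ and so $B_\alpha=0$. Suppose that $\alpha\in\Gamma$. If $c=1$, then $\alpha<d_1$ and $B_\alpha=S_\alpha\ne0$. If no $d_j$ is a weight, then the $f_j$ have no linear terms, so every variable is nonzero in the domain $B$. Any monomial of degree $\alpha$ is then nonzero in $B$.
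\end{proof}

\begin{lemma}\label{leray}
Let $X$ be a normal complete intersection surface and let $\pi:\tilde X\to X$ be a resolution.
\begin{enumerate}[\rm(a)]
\item If $h^2(X,\OO_X)=0$, then $h^1(\tilde X,\OO_{\tilde X})$ is the length of $R^1\pi_*\OO_{\tilde X}$.
\item If $X$ is ruled and has rational singularities, then $X$ is rational and $h^2(X,\OO_X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^1(X,\OO_X)=0$, the Leray spectral sequence gives an exact sequence
\[
0\to H^1(\tilde X,\OO_{\tilde X})\to H^0(X,R^1\pi_*\OO_{\tilde X})\to H^2(X,\OO_X)\to H^2(\tilde X,\OO_{\tilde X})\to0 .
\]
This proves (a). In (b), $\tilde X$ is birational to $C\times\PP^1$ with $C$ a smooth projective curve. Thus $h^1(\OO_{\tilde X})=g(C)$ and $h^2(\OO_{\tilde X})=0$. As $R^1\pi_*\OO_{\tilde X}=0$, the sequence gives $g(C)=0$ and $h^2(X,\OO_X)=0$.
\end{proof}

\begin{nothing}\label{qs}
A quasismooth surface has rational singularities. Over $\CC$ its singularities are cyclic quotient singularities. In any characteristic, the coordinate ring $B_{(x_i)}$ of a chart is a direct summand of the regular ring $B_{x_i}$, and the assertion follows from \cite{Bo} in characteristic zero and from \cite{HH,Sm} in positive characteristic.
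\end{nothing}

\begin{nothing}\label{nondeg}
Let $M\cong\ZZ^3$ and let $\Delta\subset M_\RR$ be a three-dimensional lattice polytope. A Laurent polynomial $\sum_{m\in\Delta\cap M}c_mx^m$ with Newton polytope $\Delta$ is \emph{nondegenerate} if its truncation to every face of $\Delta$, including $\Delta$ itself, defines a smooth or empty hypersurface in the torus. Such a polynomial is irreducible. By Bertini's theorem there is a nonzero $\delta\in\ZZ[c_m\mid m\in\Delta\cap M]$ such that, in characteristic zero, $\delta(c)\ne0$ implies nondegeneracy with Newton polytope $\Delta$.
\end{nothing}

We quote two results.

\begin{theorem}[Batyrev {\cite[Theorem 9.2]{Ba1}, \cite{Ba2}}]\label{batyrev}
A surface in $(\CC^*)^3$ defined by a nondegenerate Laurent polynomial with three-dimensional Newton polytope $\Delta$ has Kodaira dimension $-\infty$ if and only if $F(\Delta)=\emptyset$.
\end{theorem}

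\begin{theorem}[Matsusaka {\cite[IV.1.6]{Ko1}}]\label{matsusaka}
Let $W$ be a complete discrete valuation ring with algebraically closed residue field. Let $\mathcal X$ be flat and projective over $W$, with integral and ruled geometric generic fibre. Then every component of multiplicity one of the special fibre is ruled.
\end{theorem}

The reference assumes that $\mathcal X$ is normal. This is harmless, because $\mathcal X$ is regular at the generic point of a component of multiplicity one and may be replaced by its normalization.

\begin{proposition}\label{ruled}
Let $M\cong\ZZ^3$ and let $\Delta\subset M_\RR$ be a lattice polytope such that either $\dim\Delta\le2$, or $\dim\Delta=3$ and $F(\Delta)=\emptyset$. If $g\in\bk[M]$ is irreducible and all its exponents lie in $\Delta$, then $Z=\Spec\bk[M]/\langle g\rangle$ is ruled.
\end{proposition}

\begin{proof}
Suppose that $\dim\Delta\le2$. After multiplying $g$ by a monomial and changing the basis of $M$, we may assume that $g$ involves only two variables. Then $Z$ is the product of a curve and $\mathbb G_m$.

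Suppose that $\dim\Delta=3$. Let $W=\bk[[t]]$ if $\bk$ has characteristic zero, and let $W$ be the ring of Witt vectors of $\bk$ otherwise. The fraction field $K$ of $W$ has characteristic zero. Every element of $\bk$, including $0$, has infinitely many lifts to $W$. So $g$ has a lift $\tilde g=\sum_{m\in\Delta\cap M}\tilde c_mx^m$ with $\delta(\tilde c)\ne0$, where $\delta$ is as in \ref{nondeg}.

The $\tilde c_m$ lie in a countable algebraically closed subfield of $\bar K$, and this subfield embeds in $\CC$. Integrality and Kodaira dimension are unchanged by extensions of algebraically closed fields. By Theorem \ref{batyrev}, the surface $\tilde g=0$ over $\bar K$ is therefore integral of Kodaira dimension $-\infty$. It is ruled by the Enriques classification.

Since $g\neq0$, the scheme $\Spec W[M]/\langle\tilde g\rangle$ is flat over $W$, and its special fibre is $Z$. Let $\mathcal X$ be its closure in $\PP^3_W$. Then $\mathcal X$ is flat and projective over $W$, and the integral scheme $Z$ is open in its special fibre. Theorem \ref{matsusaka} shows that $Z$ is ruled.
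\end{proof}

\begin{theorem}\label{main}
Let $w_0,w_1,w_2,w_3\in\NN^+$, let $f\in S$ be irreducible and homogeneous of degree $d$, and let $X=\Proj S/\langle f\rangle$.
\begin{enumerate}[\rm(1)]
\item If $h^2(X,\OO_X)=0$, then $X$ is ruled. If moreover $X$ is normal, with resolution $\pi:\tilde X\to X$, then it is ruled over a curve whose genus is the length of $R^1\pi_*\OO_{\tilde X}$.
\item If $X$ has rational singularities, for instance if $X$ is quasismooth, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is rational;
\item $h^2(X,\OO_X)=0$;
\item $d-\sum_{i=0}^3w_i\notin\langle w_0,w_1,w_2,w_3\rangle$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $f$ is a scalar multiple of a variable, then $X$ is a weighted projective plane and is rational. Assume otherwise. Then $X$ meets the torus
\[
T=D_+(X_0X_1X_2X_3)=\Spec\bk[M],\qquad M=\{m\in\ZZ^4\mid w\cdot m=0\}.
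\]
Choose a monomial $X^u$ of degree $d$. The integral surface $X\cap T$ is defined by $g=f/X^u\in\bk[M]$. The exponents of $g$ lie in $\Delta-u$, with $\Delta$ as in \ref{polytopes}.

By Lemma \ref{cohom} we have $d-\sum w_i\notin\Gamma$. By Theorem A, either $\dim\Delta\le2$ or $F(\Delta)=\emptyset$. Proposition \ref{ruled} now shows that $X$ is ruled. The statement about the genus is Lemma \ref{leray}(a).

(2) Conditions (b) and (c) are equivalent by Lemma \ref{cohom}. Lemma \ref{leray}(b) shows that (a) implies (b). Together with (1), it also shows that (b) implies (a). For the quasismooth case, see \ref{qs}.
\end{proof}

In particular, no Enriques surface, Dolgachev surface or surface of general type with $p_g=0$ is birational to a weighted hypersurface with rational singularities.

\begin{example}\label{example}
Let $\bk=\CC$ and $k\ge1$. Consider the weights
\[
w=(4k+1,\ 6k+1,\ 28k^2+10k+1,\ 42k^2+18k+2)
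\]
and the degree $d=2w_3$. The polynomial
\[
X_0^{14k+3}X_2+X_1^{14k+3}X_0+X_2^3X_1+X_3^2
\]
has degree $d$ and defines a quasismooth surface. The weights $w_0$ and $w_1$ are coprime, and the relations
\[
d=(14k+3)w_0+w_2=(14k+3)w_1+w_0=3w_2+w_1
\]
show that $w_2$ is coprime to both. As $w_3\mid d$, the surface is well-formed \cite[6.10]{IF}. Also $w_0\nmid d$, so $L\nmid d$.

The amplitude is $\alpha=14k^2-2k-1>0$, so the canonical divisor is ample. We claim that $\alpha\notin\Gamma$. Since $\alpha<w_2<w_3$, a representation of $\alpha$ would have the form $sw_0+tw_1$. Reducing modulo $2k$ gives $s+t\equiv-1$, so $s+t=2k-1$ or $s+t\ge4k-1$. Both are impossible, because
\[
(2k-1)(6k+1)<\alpha<(4k-1)(4k+1).
\]

Hence every quasismooth hypersurface with these weights and this degree is rational. The first case is degree $124$ in $\PP(5,7,39,62)$. The exponent matrix of the displayed polynomial has determinant $\pm14d$, so Esser's criterion for Delsarte polynomials \cite{Es}, which requires determinant $\pm d$, does not apply.
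\end{example}

\begin{remark}
The remaining hypotheses of Theorem \ref{main}(2) are needed.
\begin{enumerate}[\rm(i)]
\item \emph{Singularities.} The cone over a smooth plane cubic has $h^2(\OO)=0$ and is not rational. A quartic surface with an ordinary triple point is rational and has $h^2(\OO)=1$.
\item \emph{Ambient space.} The classical Godeaux surface is a smooth hypersurface in the toric variety $\PP^3/\mu_5$. It has $h^2(\OO)=0$ and is of general type.
\item \emph{Dimension.} A general threefold of degree $46$ in $\PP(4,5,6,7,23)$ is quasismooth and has $h^3(\OO)=0$. It is of general type \cite[\S15]{IF}.
\end{enumerate}
\end{remark}

\section{Complete Intersections of Special Degree}\label{cisec}

From now on $\bk=\CC$.

\begin{theorem}\label{ci}
Let $c\ge2$ and let $\PP(w_0,\dots,w_{c+2})$ be well-formed. Let $X$ be a quasismooth complete intersection surface in it, of multidegree $(d_1,\dots,d_c)$. Suppose that each $d_j$ is a multiple of $L$ and is not a weight. The following are equivalent:
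\begin{enumerate}[\rm(a)]
\item $X$ is rational;
\item $h^2(X,\OO_X)=0$;
\item up to the order of the weights, $X$ has multidegree $(2,2)$ in $\PP^4$, or multidegree $(2r,2r)$ in $\PP(2,2,r,r,r)$ for an odd $r\ge3$.
\end{enumerate}
\end{theorem}

The condition that no $d_j$ is a weight is the usual one excluding intersections with linear cones.

\begin{proof}
Lemma \ref{leray}(b) shows that (a) implies (b). Lemma \ref{cohom} and Theorem B show that (b) implies (c).

Assume (c). A smooth intersection of two quadrics in $\PP^4$ is a del Pezzo surface, hence rational. In the other case, let $x_0,x_1,x_2$ be the variables of weight $r$, and $y_0,y_1$ those of weight $2$. As $r$ is odd, the equations have the form
\[
f_j=Q_j(x_0,x_1,x_2)+g_j(y_0,y_1)\qquad(j=1,2),
\]
with $Q_j$ a quadratic form and $g_j$ a binary form of degree $r$.

The prime ideal $I=\langle f_1,f_2\rangle$ has no nonzero element of degree less than $2r$. So it contains no variable and no nonzero linear form in $y_0,y_1$, and hence no nonzero binary form in $y_0,y_1$. It follows that $s=y_1/y_0$ is non-constant on $X$, and that $Q_1,Q_2$ are linearly independent. Moreover $g_1$ and $g_2$ are not both zero, since otherwise the affine cone would be singular along $x_0=x_1=x_2=0$.

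Every Laurent monomial of degree zero is a Laurent monomial in $s$, $\xi=x_1/x_0$, $\eta=x_2/x_0$ and $u=y_0^r/x_0^2$. These four functions therefore generate $\CC(X)$. They satisfy
\[
Q_j(1,\xi,\eta)+u\,g_j(1,s)=0\qquad(j=1,2).
\]
Hence $\CC(X)=\CC(s)(\xi,\eta)$, and
\[
g_2(1,s)\,Q_1(1,\xi,\eta)-g_1(1,s)\,Q_2(1,\xi,\eta)=0 .
\]
This is a nonzero equation of degree at most $2$ in $\xi,\eta$ over $\CC(s)$. So $X$ is covered by rational curves, and is therefore ruled. By Lemma \ref{leray}(b) it is rational.
\end{proof}

The second family has amplitude $r-4$, which is positive for $r\ge5$. Our methods do not settle the following common generalization of Theorems \ref{main} and \ref{ci}.

\begin{question}\label{open}
Is every quasismooth weighted complete intersection surface with $h^2(X,\OO_X)=0$ rational?
\end{question}

\section{The Rational Affine Cones}\label{affine}

\begin{nothing}\label{cone}
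Let $X=\Proj B$ be a complete intersection surface. The function field of $\Spec B$ is $\CC(X)(t)$ with $t$ transcendental. Since unirational complex surfaces are rational, $\Spec B$ is rational if and only if $X$ is. This is the argument used in \cite{Ch} for Pham-Brieskorn rings.
\end{nothing}

\begin{corollary}
Let $f\in\CC[X_0,X_1,X_2,X_3]$ be homogeneous of degree $d>0$ for positive weights $w_0,\dots,w_3$, with no critical point outside the origin. The threefold $\{f=0\}\subset\CC^4$ is rational if and only if $f$ has the same degree as no monomial divisible by $X_0X_1X_2X_3$.
\end{corollary}

\begin{proof}
The polynomial $f$ is irreducible, since two factors would give a critical locus of dimension at least $2$. It defines a quasismooth surface. Apply \ref{cone} and Theorem \ref{main}(2).
\end{proof}

The next lemma is the familiar passage to well-formed weights. We call a tuple of positive integers \emph{reduced} if each entry divides the least common multiple of the others; this is cotype $0$ in \cite{Ch}.

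\begin{lemma}\label{reduce}
Let $a_0,\dots,a_n\in\NN^+$ and put $b_i=\gcd(a_i,\lcm_{j\ne i}a_j)$.
\begin{enumerate}[\rm(a)]
\item The tuple $b$ is reduced.
\item For every $e\in\ZZ$, the linear map $m\mapsto(m_ib_i/a_i)_i$ is a bijection from $\{m\in\ZZ^{n+1}\mid\sum m_i/a_i=e\}$ onto $\{m\in\ZZ^{n+1}\mid\sum m_i/b_i=e\}$.
\item The weights $\lcm(b_0,\dots,b_n)/b_i$ are well-formed.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a prime $p$. Passing from $a$ to $b$ changes the $p$-adic valuations only if the largest one is attained just once, and then lowers it to the second largest. So the largest valuation in $b$ is attained at least twice, which is (a).

If $\sum m_i/a_i\in\ZZ$, the denominator of $m_i/a_i$ divides both $a_i$ and $\lcm_{j\ne i}a_j$, hence divides $b_i$. So the map in (b) is well defined. Its inverse is well defined because $b_i\mid a_i$.

Finally, the weights other than the $i$th have greatest common divisor $\lcm(b_0,\dots,b_n)/\lcm_{j\ne i}b_j$, which is $1$ by (a).
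\end{proof}

\begin{nothing}
Let $c\ge1$, let $a_0,\dots,a_{c+2}\in\NN^+$, and let $(\lambda_{ji})$ be a complex $c\times(c+3)$ matrix with all maximal minors nonzero. The \emph{Brieskorn-Hamm threefold} $V\subset\CC^{c+3}$ is defined by
\[
\sum_i\lambda_{ji}X_i^{a_i}=0\qquad(1\le j\le c).
\]
It is an integral complete intersection, smooth away from the origin and contained in no coordinate hyperplane. Let $b$ be as in Lemma \ref{reduce}, and let $b'$ be the tuple obtained from $b$ by deleting the entries equal to $1$.
\end{nothing}

\begin{corollary}
The threefold $V$ is rational if and only if, up to order, one of the following holds:
\begin{enumerate}[\rm(a)]
\item $b'$ has at most three entries;
\item $b'$ has four entries, and either $\sum1/b'_i>1$ or $b'=(r,r,s,s)$ with $\gcd(r,s)=1$;
\item $b'=(2,2,2,2,2)$, or $b'=(2,2,2,r,r)$ with $r$ odd.
\end{enumerate}
\end{corollary}

\begin{proof}
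By \ref{cone} we may consider the associated projective surface. Lemma \ref{reduce}(b) with $e=0$ identifies its intersection with the torus with the corresponding surface for the exponents $b$. So we may replace $a$ by $b$.

A variable with exponent $1$ can be eliminated using one equation, and the remaining matrix again has nonzero maximal minors. In case (a) we can eliminate all the equations and are left with a weighted projective plane. Otherwise we arrive at the exponents $b'$, which still form a reduced tuple.

If $b'$ has four entries, (b) is the classification of rational Pham-Brieskorn threefolds in \cite{Ch}. If it has at least five, Theorem \ref{ci} applies by Lemma \ref{reduce}(c), and its two cases give (c).
\end{proof}

\section{Proofs of Theorems A and B}\label{proofs}

The proof of Theorem A uses two further known results.

\begin{theorem}[{\cite{AWW,AKW}, \cite[Appendix B]{BKS}}]\label{nine}
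Let $\Delta$ be a three-dimensional hollow lattice polytope with $F(\Delta)\neq\emptyset$. Then no hollow convex set strictly contains $\Delta$.
\end{theorem}

In detail, \cite{AWW,AKW} show that, up to unimodular equivalence, exactly twelve polytopes are maximal among hollow lattice polyhedra of dimension three. They also show that each of the twelve is maximal among all hollow convex sets. By \cite[Appendix B]{BKS}, exactly nine hollow lattice $3$-polytopes have nonempty Fine interior, and all nine are among these twelve.

\begin{theorem}[Chitayat \cite{Ch}]\label{chitayat}
Let $Y\subset\PP(w_0,w_1,w_2,w_3)$ be a complex well-formed quasismooth hypersurface whose degree is a multiple of $L$. If $h^2(Y,\OO_Y)=0$, then $Y$ is rational.
\end{theorem}

\begin{nothing}\textbf{Proof of Theorem A.}
By \ref{polytopes}, the simplex $\Sigma$ is hollow, and hence so is $\Delta\subseteq\Sigma$. Suppose that $F(\Delta)\ne\emptyset$. Theorem \ref{nine} gives $\Delta=\Sigma$. The vertices of $\Sigma$ are therefore lattice points, which means that the numbers $a_i=d/w_i$ are integers. We have
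\[
\Lambda=\Big\{m\in\ZZ^4\ \Big|\ \sum m_i/a_i=1\Big\},\qquad
\Sigma=\Big\{m\in\RR_{\ge0}^4\ \Big|\ \sum m_i/a_i=1\Big\}.
\]
Lemma \ref{reduce}(b) with $e=1$ identifies $(\Lambda,\Sigma)$ with the analogous pair for the reduced tuple $b$.

Put $d'=\lcm(b_0,b_1,b_2,b_3)$ and $w'_i=d'/b_i$, and consider the complex hypersurface
\[
Y=\{X_0^{b_0}+X_1^{b_1}+X_2^{b_2}+X_3^{b_3}=0\}\subset\PP(w').
\]
It is quasismooth, and its degree $d'$ is divisible by every weight. By Lemma \ref{reduce}(c) the weights are well-formed, so the singular locus of $\PP(w')$ lies in the union of the coordinate lines. As $Y$ contains no coordinate line, $Y$ is well-formed. Since $\Sigma$ is hollow, \ref{polytopes} and Lemma \ref{cohom} give $h^2(Y,\OO_Y)=0$. By Theorem \ref{chitayat}, $Y$ is rational.

On the other hand, the four exponents in the equation of $Y$ are the vertices of $\Sigma$. They are affinely independent, so the equation is nondegenerate, with Newton polytope $\Sigma=\Delta$. Theorem \ref{batyrev} gives $F(\Delta)=\emptyset$, a contradiction. \hfill$\square$
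\end{nothing}

We turn to Theorem B and keep its notation until the end of the paper.

\begin{nothing}
Let $N=c+3$ be the number of weights and put $a_i=L/w_i$. Well-formedness gives
\[
\lcm_{j\ne i}a_j=L/\gcd\nolimits_{j\ne i}w_j=L
\]
for every $i$, so the tuple $a$ is reduced. Let
\[
G=\Big\{t\in\bigoplus_i\tfrac1{a_i}\ZZ/\ZZ\ \Big|\ \sum_it_i=0\text{ in }\mathbb Q/\ZZ\Big\},\qquad I=\{i\mid a_i\ge2\}.
\]
The \emph{support} of $t\in G$ is $\{i\mid t_i\ne0\}$. We call $a$ \emph{exceptional} if its even entries are odd in number and all equal to $2$. There are then at least three such entries, because $a$ is reduced.
\end{nothing}

The next lemma is essentially a case of the solvability criterion of Sun and Wan \cite{SW}. We include the short proof.

\begin{lemma}\label{support}
If $a$ is not exceptional, some $t\in G$ has support $I$. If $a$ is exceptional, some $t\in G$ has support of size $|I|-1$.
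\end{lemma}

\begin{proof}
For a prime $p$, let $I_p=\{i\mid p\text{ divides }a_i\}$. As $a$ is reduced, $|I_p|\ne1$. We choose elements $t^{(p)}\in G$ of $p$-power order, vanishing outside $I_p$. The support of $t=\sum_pt^{(p)}$ will be the union of their supports.

For odd $p$, split $I_p$ into pairs and at most one triple. Use the values $(\frac1p,-\frac1p)$ on each pair and $(\frac1p,\frac1p,-\frac2p)$ on the triple. Then $t^{(p)}$ has support $I_p$.

For $p=2$ there are three cases.
\begin{itemize}
\item If $|I_2|$ is even, use $\frac12$ on all of $I_2$.
\item If $|I_2|$ is odd and some $a_i$ is divisible by $4$, then so is a second entry. Use $\frac14$ at these two indices and $\frac12$ on the rest of $I_2$.
\item Otherwise, choose $i_0\in I_2$ with $a_{i_0}$ maximal, and use $\frac12$ on $I_2\setminus\{i_0\}$.
\end{itemize}
In the first two cases $t$ has support $I$. The same holds in the third case if $a_{i_0}>2$, since $a_{i_0}$ then has an odd prime factor. If $a_{i_0}=2$, then $a$ is exceptional and the support is $I\setminus\{i_0\}$.
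\end{proof}

\begin{lemma}\label{age}
Suppose that some $t\in G$ has support of size $s$. Then $kL-\sum w_i\in\Gamma$ for every integer $k\ge\lfloor N-s/2\rfloor$.
\end{lemma}

\begin{proof}
Let $\tau_i$ and $\tau_i'$ be the representatives in $(0,1]$ of $t_i$ and $-t_i$. The sums $\sum\tau_i$ and $\sum\tau_i'$ are integers, and together they add up to $s+2(N-s)=2N-s$. Replacing $t$ by $-t$ if necessary, we may assume that $k_0=\sum\tau_i\le\lfloor N-s/2\rfloor$.

The numbers $u_i=a_i\tau_i$ are positive integers with $\sum u_iw_i=k_0L$. Since $L\in\Gamma$, we get
\[
kL-\sum w_i=(k-k_0)L+\sum(u_i-1)w_i\in\Gamma.\qedhere
\]
\end{proof}

\begin{nothing}\textbf{Proof of Theorem B.}
Write $\sum d_j=kL$, so that $k\ge c$. By Lemma \ref{age}, the hypothesis $kL-\sum w_i\notin\Gamma$ implies that
\begin{equation}\label{bound}
k<\lfloor c+3-s/2\rfloor
\end{equation}
whenever $s$ is the size of the support of an element of $G$.

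Suppose first that some weight equals $L$. Then every $d_j\ge2L$, so $k\ge2c$. Taking $s=0$ in \eqref{bound} gives $2c\le k\le c+2$. Hence $c=2$, $k=4$ and $d_1=d_2=2L$. If $I$ were nonempty, Lemma \ref{support} would provide an element with $s\ge2$, contradicting \eqref{bound}. So all the weights equal $L$, and well-formedness gives $L=1$. This is case (i).

Suppose now that no weight equals $L$, so that $|I|=c+3$. If $a$ is not exceptional, we may take $s=c+3$. Then \eqref{bound} gives $c<\lfloor(c+3)/2\rfloor$, which is false for $c\ge2$. So $a$ is exceptional, and we may take $s=c+2$. Now \eqref{bound} gives $c\le k<\lfloor(c+4)/2\rfloor$. Hence $c=k=2$ and $d_1=d_2=L$.

Either three or five of the $a_i$ equal $2$. If five did, every weight would be $L/2$, which contradicts the definition of $L$. So, up to order, $a=(r,r',2,2,2)$ with $r,r'\ge3$ odd. As $a$ is reduced, $r$ and $r'$ divide each other and are equal. Thus $L=2r$ and $w=(2,2,r,r,r)$, which is case (ii). \hfill$\square$
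\end{nothing}

\end{document}
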